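\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Reg}{\operatorname{Reg}}
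\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\dd}{\mathrm{d}}

\numberwithin{equation}{subsection}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Discu}[equation]{Discussion}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Step}{Step}

\title{Kodaira vanishing for regular schemes of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lyu (2026) showed that $\omega_X(1)$ has no higher cohomology when $X\subseteq\bP^r$ is regular and flat over a valuation ring whose residue characteristic exceeds an unspecified constant, depending on $r$ and on the number and degrees of the equations of $X$.
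We prove Kodaira vanishing for every ample invertible sheaf, over every local ring, and with an explicit constant that depends on the degree of $X$ alone.
The main tools are a Deligne--Illusie theorem for possibly non-reduced schemes that are smoothable to first order, and an effective theorem on lifting a scheme modulo $p^2$ together with all of its points.
\end{abstract}

\maketitle

Rings are commutative, and local rings need not be Noetherian.
For a scheme $X$, we let $\Reg(X)$ be the set of points $x$ such that every finitely generated ideal of $\cO_{X,x}$ has finite weak (\emph{i.e.} flat) dimension.
For Noetherian $X$ this is the usual regular locus.
If the local rings of $X$ are coherent, it is the regular locus in Bertin's sense, which is the one used in \cite{Lyu}.

The letter $k$ stands for an algebraically closed field and $p\geq0$ for its characteristic.
If $p>0$, we write $W_2=W(k)/p^2$ and denote the absolute Frobenius by $F$.
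We abbreviate ``local complete intersection'' to \emph{lci}; an lci scheme may be non-reduced.
``Relative dimension $d$'' means that the fibers have pure dimension $d$.
The \emph{degree} of a flat closed subscheme of projective space over a local ring is that of its closed fiber.

\section{Introduction}

\subsection{Overview}
Kodaira's vanishing theorem fails for smooth surfaces in every positive characteristic \cite{Ray}.
Deligne and Illusie \cite{DI} proved it for smooth projective varieties of dimension at most $p$ that lift to $W_2$, and so for the members of a bounded family of smooth varieties once $p$ is large.
A regular scheme over $\bZ_p$, or over a more general base, is harder to treat, because its closed fiber can be singular at every point.
For such schemes Lyu proved the following.

\begin{Thm}[{\cite[Th.~1.6.1]{Lyu}}]\label{thm:Lyu}
Given $r,m,n$, there is a constant $C(r,m,n)$ such that the following holds over every valuation ring $V$ of residue characteristic $p>C(r,m,n)$.
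If $X\subseteq\bP^r_V$ is cut out by at most $m$ forms of degree at most $n$, is flat of relative dimension $d$, and has $\Reg(X)=X$, then $H^j(X,\omega_X(1))=0$ for $j>0$.
\end{Thm}

Here and below, $\omega_X=\mathcal{E}xt^{r-d}_{\cO_{\bP^r}}(\cO_X,\cO_{\bP^r}(-r-1))$.
The proof in \cite{Lyu} takes an ultraproduct of counterexamples.
It gives no value for the constant, and it needs the invertible sheaf to stay in a bounded family.
In this article we remove both restrictions by working in characteristic $p$ directly.

\subsection{Vanishing in large residue characteristics}
Define $C(d,\delta)$ by
\[
\log_2\log_2C(d,\delta)=(2\delta)^{14\min\{d,\,12\delta^2\}}.
\]
Our main result is

\begin{Thm}[Theorem \ref{thm:main}]\label{thm:main-intro}
Let $R$ be a local ring of residue characteristic $p\geq0$.
Let $X\subseteq\bP^r_R$ be a closed subscheme, flat and of finite presentation over $R$, of relative dimension $d$ and degree $\delta$, with $\Reg(X)=X$.
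If $p=0$ or $p>C(d,\delta)$, then
\[
H^j(X,\omega_X\otimes\cL)=0
\]
for every ample invertible sheaf $\cL$ on $X$ and every $j>0$.
In particular, this holds in all dimensions as soon as $\log_2\log_2p>(2\delta)^{168\delta^2}$.
\end{Thm}

In Theorem \ref{thm:Lyu}, finite presentation is automatic \cite[Tag 053G]{stacks}, and $\delta\leq n^{r-d}$ by B\'ezout's theorem.
So Theorem \ref{thm:main-intro} contains that theorem.
It also contains the version with a fixed Hilbert polynomial and the version in residue characteristic zero \cite[Th.~10.3.1 and 1.6.2]{Lyu}.
The dependence on $\delta$ cannot be dropped, by \cite{Ray}.

\subsection{Vanishing for liftable fibers}
Call a projective lci scheme $Y$ \emph{first-order smoothable} if its deformations over $k[\epsilon]$ generate the sheaf $\cT^1$ of local deformations (Definition \ref{def:smoothable}).
The source of vanishing in this article is

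\begin{Thm}[=Theorem \ref{thm:DI}]\label{thm:DI-intro}
Let $p>0$, and let $Y$ be a projective lci $k$-scheme of pure dimension $d$ that is first-order smoothable and has a flat lift to $W_2$.
Then $H^j(Y,\cL^{-1})=0$ for all ample $\cL$ and all $j<\min\{d,p\}$.
\end{Thm}

For smooth $Y$ this is due to Deligne, Illusie and Raynaud \cite{DI}.
For lci varieties in characteristic zero, vanishing is known in the range $j<\operatorname{codim}\operatorname{Sing}Y$, cf. \cite[Th.~1.4]{BBLSZ}.
Our hypothesis puts no bound on the dimension of the singular locus.

If $p\in\fm_R^2$, the geometric closed fiber $Y$ of a regular $X$ is first-order smoothable (\S\ref{sec:fibers}).
In that case, if $Y$ lifts to $W_2$, the condition $p\geq d$ suffices in Theorem \ref{thm:main-intro}.

\subsection{Effective lifting}
In general $Y$ need not lift.
Over $R=\bZ_p$ it does, but then $X$ deforms $Y$ over $W_2$ and not over $k[\epsilon]$.
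One result deals with both problems.
We show (Theorem \ref{thm:lift}) that if $p$ exceeds an explicit function of $d$ and $\delta$, then $Y$ has a lift to $W_2$ to which \emph{every $k$-point of $Y$ lifts}.
Subtracting this lift from the given deformations over $W_2$ turns them into deformations over $k[\epsilon]$ that generate the same part of $\cT^1$.

To remove the dependence on $d$, we use the Babylonian tower theorem in the form given by Coand\u{a} and Trautmann \cite{CT}.
When $d$ is large compared with $\delta$, it forces the section ring of a connected $Y$ to be a complete intersection (\S\ref{subsec:large}).

We do not claim that $C(d,\delta)$ is close to optimal.
We have not been able to decide whether a bound polynomial in $\delta$ suffices, or whether ``ample'' can be weakened to ``nef and big.''

\section{Preliminary facts}

\subsection{First-order deformations}
We use standard deformation theory, see \cite[Chap.~III]{Ill}.
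All deformations are flat.

\begin{Discu}\label{discu:o}
Let $Y\subseteq\bP^r_k$ be lci, with ideal sheaf $\cI$ and normal bundle $\cN$.
The sheaf
\[
\cT^1=\coker(T_{\bP^r}|_Y\to\cN)=\mathcal{E}xt^1(L_{Y/k},\cO_Y)
\]
does not depend on the embedding.
Let $(\Lambda,\pi)$ be $(k[\epsilon],\epsilon)$ with $\epsilon^2=0$, or, if $p>0$, $(W_2,p)$.
For a deformation $\cY$ of $Y$ over $\Lambda$ and $y\in Y(k)$, let
\[
o(\cY,y)\in\cT^1(y):=\cT^1\otimes k(y)
\]
be the obstruction to extending $y$ to a $\Lambda$-point of $\cY$.
To compute it, embed $\cY$ in $\bP^r_\Lambda$ near $y$ and lift $y$ to $\tilde y\in\bP^r(\Lambda)$.
Then $o(\cY,y)$ is the class of the element $f\mapsto\tilde f(\tilde y)/\pi$ of $\cN(y)$, where $\tilde f$ is a lift of $f\in\cI$ to the ideal of $\cY$.

For $\Lambda=k[\epsilon]$, the classes $o(\cY,y)$ are the values of a global section of $\cT^1$, and deformations embedded in $\bP^r_\Lambda$ correspond to global sections of $\cN$.
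Two deformations $\cY,\cY'$ over $W_2$ differ by an element of $\Ext^1(L_{Y/k},\cO_Y)$, that is, by a deformation over $k[\epsilon]$.
The class of the latter at $y$ is $o(\cY,y)-o(\cY',y)$.
\end{Discu}

\begin{Def}\label{def:smoothable}
A projective lci $k$-scheme $Y$ is \emph{first-order smoothable} if, for every $y\in Y(k)$, the space $\cT^1(y)$ is spanned by the classes $o(\cY,y)$ of deformations over $k[\epsilon]$.

A closed subscheme $Y\subseteq\bP^r_k$ is \emph{admissible} if it is lci and every $\cT^1(y)$ is spanned by the classes $o(\cY,y)$ of embedded deformations $\cY\subseteq\bP^r_\Lambda$, both choices of $\Lambda$ being allowed.
\end{Def}

\begin{Lem}\label{lem:Bertini}
Let $Y\subseteq\bP^r_k$ be admissible of pure dimension $d\geq1$.
Then $Y\cap H\subseteq H$ is admissible for a general hyperplane $H$.
\end{Lem}
\begin{proof}
The hyperplanes containing the embedded tangent space at a given point of $Y$ have codimension at least $d+1$.
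So a general $H$ contains no such tangent space, and its equation is a nonzerodivisor on $Y$.
Then $Y\cap H$ is lci with normal bundle $\cN|_{Y\cap H}$ in $H$, and $T_H(y)$ and $T_{\bP^r}(y)$ have the same image in $\cN(y)$.
Thus $\cT^1(y)$ is unchanged.
Intersecting an embedded deformation with a lift of $H$ preserves flatness.
It preserves $o(\cY,y)$ as well, since we may choose $\tilde y$ on that lift.
\end{proof}

\subsection{Lifts of Frobenius}\label{subsec:Frob}
Assume $p>0$.
Let $Z=\bP^r_k\times\bA^c_k$ and $\tilde Z=\bP^r_{W_2}\times\bA^c_{W_2}$.
Let $\phi$ be the lift of $F$ to $\tilde Z$ that is the Witt vector Frobenius on $W_2$ and raises the coordinates to the $p$th power.
For $\tilde a\in\cO_{\tilde Z}$ with reduction $a$, define $\Delta(\tilde a)\in\cO_Z$ by $\phi(\tilde a)=\tilde a^p+p\Delta(\tilde a)$.
Since $(p-1)!=-1$ in $k$, we have
\begin{equation}\label{eq:Delta}
\begin{gathered}
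\Delta(\tilde a\tilde b)=a^p\Delta(\tilde b)+b^p\Delta(\tilde a),\qquad
\Delta(\tilde a+p\tilde b)=\Delta(\tilde a)+b^p,\\
\Delta(\tilde a+\tilde b)=\Delta(\tilde a)+\Delta(\tilde b)+\sum_{0<i<p}\frac{a^ib^{p-i}}{i!\,(p-i)!}.
\end{gathered}
\end{equation}
As in \cite{DI}, let $\zeta=\phi^*/p:\Omega^1_Z\to\Omega^1_Z$.
This map is \emph{$p$-linear}, meaning that it is additive and $\zeta(a\eta)=a^p\zeta(\eta)$.
Its values are closed forms, and
\begin{equation}\label{eq:zeta}
\zeta(\dd a)=a^{p-1}\dd a+\dd\Delta(\tilde a).
\end{equation}

\section{Fibers of regular schemes}\label{sec:fibers}
In this section we show that the geometric closed fiber of a regular scheme is admissible.
This is the only use we make of regularity.
We then bound admissible schemes in terms of their degree.

\subsection{Admissibility}
The next lemma is familiar for Noetherian rings.
Its proof combines Tate's complex \cite{Tate} with Eisenbud's operators \cite{Eis}, neither of which needs a finiteness hypothesis.

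\begin{Lem}\label{lem:cotangent}
Let $(P,\fn,\kappa)$ be a local ring, $I\subseteq\fn$ an ideal, and $A=P/I$.
If every finitely generated ideal of $A$ has finite weak dimension, then $I/\fn I\to\fn/\fn^2$ is injective.
\end{Lem}
\begin{proof}
Suppose $f=\sum_{i=1}^sa_ib_i\in I\setminus\fn I$ with $a_i,b_i\in\fn$.
Choose a $P$-linear map $\lambda:I\to\kappa$ with $\lambda(f)=1$.

Given a complex $G$ of free $A$-modules, lift it to a graded free $P$-module $\tilde G$ with a map $\partial$ of degree $-1$.
Composing $\partial^2:\tilde G\to I\otimes_P\tilde G$ with $\lambda$ gives a chain endomorphism $\chi$ of $G\otimes_A\kappa$ of degree $-2$.
On homology, $\chi$ commutes with every chain map $u:G\to G'$.
Indeed, for a lift $\tilde u$, the map $h=\partial\tilde u-\tilde u\partial$ has image in $I\otimes_P\tilde G'$, and $\partial^2\tilde u-\tilde u\partial^2=\partial h+h\partial$.

Let $\tilde G$ be the tensor product of the exterior algebra over $P$ on $e_1,\ldots,e_s$ of degree $1$ and the divided power algebra on $T$ of degree $2$.
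Let $\partial$ be the derivation with $\partial e_i=a_i$ and $\partial T^{[n]}=(\sum b_ie_i)T^{[n-1]}$.
Then $\partial^2T^{[n]}=fT^{[n-1]}$.
So $G=\tilde G\otimes_PA$ is a complex, the differential of $G\otimes\kappa$ is zero, and $\chi^n(T^{[n]})=1$.
Let $G'$ be a free resolution of $M=H_0(G)=A/(a_1,\ldots,a_s)$, and let $u:G\to G'$ induce the identity of $M$.
Then $\chi^n$ sends the class of $u(T^{[n]})$ to $1\in M\otimes\kappa=\kappa$.
Hence $\Tor^A_{2n}(M,\kappa)\neq0$ for all $n$, a contradiction.
\end{proof}

\begin{Thm}\label{thm:admissible}
Let $(R,\fm_R)$ be a local ring and let $k$ be an algebraic closure of $R/\fm_R$.
Let $X\subseteq\bP^r_R$ be a closed subscheme, flat and of finite presentation over $R$, with $\Reg(X)=X$.
Then $Y=X_k$ is admissible.
If $p=0$ or $p\in\fm_R^2$, then the embedded deformations over $k[\epsilon]$ already span every $\cT^1(y)$.
\end{Thm}
\begin{proof}
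Let $y\in Y(k)$ have image $x\in X$.
Let $(P,\fn,\kappa)$ be the local ring of $\bP^r_R$ at $x$, and let $I\subseteq P$ be the ideal of $X$.
The point $y$ embeds $\kappa$ in $k$.
By Lemma \ref{lem:cotangent}, $I/\fn I\to\fn/\fn^2$ is injective.

We first show that $Y$ is lci at $y$.
By Noetherian approximation, $X$ is the base change of a flat $X_0\subseteq\bP^r_{R_0}$ along a local map $R_0\to R$, with $R_0$ essentially of finite type over $\bZ$.
Write $R_0=Q/\fq$ with $Q$ a regular local ring and $\fq\subseteq\fm_Q^2$.
Let $x_0\in X_0$ be the image of $x$, and define $(P_0,\fn_0)$ and $I_0$ as above.
Flatness gives $I=I_0\otimes_{P_0}P$.
So $I_0/\fn_0I_0$ injects into $I/\fn I$, hence into $\fn/\fn^2$, hence into $\fn_0/\fn_0^2$.
Minimal generators of $I_0$ therefore lift to part of a regular system of parameters of the local ring of $\bP^r_Q$ at $x_0$.
The quotient $S$ by these lifts is regular, and $S/\fq S=\cO_{X_0,x_0}$.
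Put $\fa=\fm_QS$.
As $S/\fa^2$ is flat over $Q/\fm_Q^2$, the $S/\fa$-module $\fa/\fa^2$ is free.
By the theorem of Ferrand and Vasconcelos \cite[Th.~19.9]{Mat}, a proper ideal of finite projective dimension with free conormal module is generated by a regular sequence.
So the closed fiber of $X_0$ is lci at $x_0$, and $Y$ is lci at $y$.

By flatness, $\cN(y)=\Hom_\kappa(I/\fn I,k)$.
Any element of this space extends to a $\kappa$-linear map $\ell:\fn/\fn^2\to k$, and after scaling we may assume $\ell(p)\in\{0,1\}$.
Let $\Lambda=k[\epsilon]$ if $\ell(p)=0$, and $\Lambda=W_2$ otherwise.
Let $C$ be a Cohen ring of $\kappa$, with $C=\kappa$ if $p=0$.
By formal smoothness there are maps $C\to P/\fn^2$ and $\iota:C\to\Lambda$ lifting $\kappa=\kappa$ and $\kappa\subseteq k$, cf. \cite[Tag 032A]{stacks}.
Put
\[
\theta(a+u)=\iota(a)+\pi\ell(u)\qquad(a\in C,\ u\in\fn/\fn^2).
\]
As $\iota(pa)=\pi\ell(pa)$, this is a well-defined ring map $P/\fn^2\to\Lambda$.
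It makes $\Lambda$ an $R$-algebra and defines a point $\tilde y\in\bP^r(\Lambda)$.
Computed with this point, $o(X_\Lambda,y)$ is the class of $\ell|_I$.
So $Y$ is admissible.
If $p=0$ or $p\in\fm_R^2$, then $\ell(p)$ is always zero.
\end{proof}

\subsection{Boundedness}
Non-reduced lci schemes of given dimension and degree do not form a bounded family; double lines already have arbitrarily negative genus.
Admissibility prevents this.
The use of $\Delta$ below follows the idea of Frobenius--Witt differentials, cf. \cite{Sai}.

\begin{Lem}\label{lem:bounded}
Let $p>0$, and let $Y\subseteq\bP^r_k$ be admissible of pure dimension $d\geq1$ and degree $\delta$.
Let $\rho:Y\to\bP^d_k$ be a finite linear projection.
Then $\cG=\rho_*\cO_Y(\delta)$ is a globally generated vector bundle of rank $\delta$, and $\det\cG=\cO(e)$ with $\delta\leq e\leq2\delta^2-\delta$.
\end{Lem}
\begin{proof}
As $Y$ is Cohen--Macaulay, $\rho$ is flat.
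Its fibers are subschemes of $\bP^r$ of length $\delta$, and these impose independent conditions on forms of degree $\delta-1$.
So $\cG(-1)$ is globally generated, and $e\geq\delta$.

We claim that $\omega_Y(d+\delta)$ is nef.
Let $\cY\subseteq\bP^r_{W_2}$ be an embedded deformation.
By \eqref{eq:Delta}, the rule $f\mapsto\Delta(\tilde f)|_Y$, with $\tilde f$ in the ideal of $\cY$, is a well-defined $p$-linear map $\cI/\cI^2\to\cO_Y$.
In other words, it is a global section of $F^*\cN$.
If $\tilde y$ is the Teichm\"uller lift of $y$, then $\Delta(\tilde f)(y)=(\tilde f(\tilde y)/p)^p$.
So the value of this section at $y$ is the Frobenius pullback of a representative of $o(\cY,y)$.
An embedded deformation over $k[\epsilon]$ also gives such a section, by pullback from $\cN$.

By admissibility, the fiber of $F^*\cN$ at $y$ is therefore spanned by global sections and by the image of $F^*(\cO_Y(1)^{r+1})\to F^*T_{\bP^r}|_Y\to F^*\cN$.
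That image has dimension $b=r-\dim T_yY$.
The fiber of $\rho$ through $y$ has embedding dimension at most $\delta-1$, so $\dim T_yY\leq d+\delta-1$.
Taking the exterior product of a suitable basis, we get a global section of
\[
F^*\bigl((\det\cN)(-b)\bigr)=\omega_Y(r+1-b)^{\otimes p}
\]
that does not vanish at $y$.
As $r+1-b\leq d+\delta$, the sheaf $\omega_Y(d+\delta)^{\otimes p}$ is globally generated, which proves the claim.

Let $\Sigma\subseteq Y$ be the preimage of a line.
Then $\omega_\Sigma=\omega_Y(d-1)|_\Sigma$, so $-2\chi(\cO_\Sigma)=\deg\omega_\Sigma\geq-\delta(\delta+1)$.
Hence
\[
e=\chi(\cO_\Sigma(\delta))-\delta=\chi(\cO_\Sigma)+\delta^2-\delta\leq(3\delta^2-\delta)/2\leq2\delta^2-\delta.\qedhere
\]
\end{proof}

\section{A Deligne--Illusie theorem for singular schemes}
Suppose that $Y$ is the fiber $t_1=\dots=t_c=0$ of a flat map from a smooth scheme $U$ to $\bA^c$.
Then one can try the argument of \cite{DI} on the complex $\Omega^\bullet_U/(t_1^p,\ldots,t_c^p)$.
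For a first-order smoothable $Y$, such a $U$ is only available locally.
In this section we construct the complex globally, inside the de Rham complex of a divided power envelope, and split it in low degrees using a lift of $Y$ alone.
The use of a divided Frobenius on divided power envelopes goes back to Fontaine and Messing \cite{FM}; see also \cite{Bha}.

\subsection{The vanishing criterion}
\begin{Thm}\label{thm:DI}
Let $p>0$, and let $Y$ be a projective lci $k$-scheme of pure dimension $d$ that is first-order smoothable and has a flat lift $\tilde Y$ to $W_2$.
Then $H^j(Y,\cL^{-1})=0$ for all ample $\cL$ and all $j<\min\{d,p\}$.
\end{Thm}

The proof takes five steps.
We write $(t^p)$ for $(t_1^p,\ldots,t_c^p)$, and likewise for other sequences.
Divided powers are denoted by $h^{[n]}$, $\Gamma^n$ and $k\langle-\rangle$.

\begin{Step}[The complex]
Choose deformations $\cY_1,\ldots,\cY_c$ over $k[\epsilon]$ whose sections generate $\cT^1$.
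The $p$th power of an invertible sheaf on $Y$ extends to each $\cY_j$ and to $\tilde Y$: take the $p$th powers of arbitrary lifts of the transition functions.
If the sheaf is ample, all sections of a high power of it extend too.
So we may assume that $Y\subseteq\bP^r_k$ and that all these deformations are embedded.
The $\cY_j$ then correspond to sections $\sigma_j\in H^0(Y,\cN)$ for which $T_{\bP^r}|_Y\oplus\cO_Y^c\to\cN$ is surjective.

Let $Z=\bP^r\times\bA^c$, with coordinates $t_j$ on $\bA^c$, and let $I\subseteq\cO_Z$ be the ideal of $Y=Y\times0$.
Inside $I/I^2=\cN^\vee\oplus\bigoplus_j\cO_Yt_j$, consider the graph
\[
M=\Bigl\{f+\sum_j\sigma_j(f)t_j\Bigm|f\in\cN^\vee\Bigr\},
\]
and let $J\subseteq I$ be its preimage.
Then $I/I^2=M\oplus\bigoplus_j\cO_Yt_j$.
Dualizing the surjection above gives an exact sequence of vector bundles
\[
0\to M\xrightarrow{\ \dd\ }\Omega^1_Z|_Y\to E\to0.
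\]
For each $m\geq0$, the associated Koszul complex
\begin{equation}\label{eq:Koszul}
\Gamma^mM\to\Gamma^{m-1}M\otimes\Omega^1_Z|_Y\to\dots\to\Omega^m_Z|_Y,
\end{equation}
placed in degrees $0,\ldots,m$, is quasi-isomorphic to $\wedge^mE[-m]$.

Let $\cD$ be the divided power envelope of $I$ in $\cO_Z$.
Let $\cB\subseteq\cD$ be the $\cO_Z$-subalgebra generated by the $h^{[n]}$ with $h\in J$.
It is stable under the connection $\dd h^{[n]}=h^{[n-1]}\dd h$.
Put
\[
\cC=\cB\otimes_{\cO_Z}\Omega^\bullet_Z,\qquad\Fil^n\cC^i=(\cB\cap I^{[n-i]})\otimes\Omega^i_Z,
\]
where $I^{[\bullet]}$ is the divided power filtration of $\cD$.
We have $a^p=0$ in $\cD$ for $a\in I$.
So $\cC$ is a filtered complex of $\cO_Y$-modules, with $a\in\cO_Y$ acting as multiplication by $a^p$.
\end{Step}

\begin{Step}[Local structure]\label{step:local}
Work near a point of $Y$, and let $g=(g_1,\ldots,g_s)$ in $J$ lift a basis of $M$.
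The $\dd g_i$ are independent, so $g$ is part of a system of \'etale coordinates $(g,z)$ on $Z$.
The scheme $U=V(g)$ is smooth, $Y$ is cut out in $U$ by the regular sequence $t$, and $\Omega^1_U|_Y=E$.
The coordinates identify $\cO_Z/(g^p)$ with $\cO_U[g]/(g^p)$, compatibly with the derivations $\partial/\partial g_i$ and $\partial/\partial z_l$.
Let $\tau_j\in\cO_Z$ lift the element $t_j|_U\in\cO_U\subseteq\cO_U[g]/(g^p)$.

Then $(g,\tau)$ is a regular sequence generating $I$, and $J=(g)+(\tau)^2$.
The map $k[g,\tau]\to\cO_Z$ is flat along $Y$.
Divided power envelopes commute with flat base change \cite[3.21]{BO}, so $\cD=\cO_Z\otimes_{k[g,\tau]}k\langle g,\tau\rangle$, filtered by degree in $g,\tau$.
The element $(\tau_j\tau_l)^{[n]}=\tau_j^n\tau_l^{[n]}$ is zero for $n\geq p$ and comes from $\cO_Z$ for $n<p$.
Therefore
\begin{equation}\label{eq:B}
\cB=\cO_Z\otimes_{k[g,\tau]}k\langle g\rangle[\tau]/(\tau^p)=\cO_U/(t^p)\otimes_kk\langle g\rangle.
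\end{equation}
It follows that $\cC$ is the tensor product over $k$ of $\Omega^\bullet_U/(t^p)$ and $k\langle g\rangle\otimes\wedge^\bullet(\dd g)$, as a filtered complex.
The first factor carries the finite filtration by the $(t)^{n-i}\Omega^i_U$.
The second is graded by total degree in $g$ and $\dd g$, and it is acyclic in positive total degree because $\dd g_i^{[n]}=g_i^{[n-1]}\dd g_i$.
So the projection
\begin{equation}\label{eq:local}
\cC\to\Omega^\bullet_U/(t^p)=F_*\Omega^\bullet_U\otimes_{\cO_U}\cO_Y
\end{equation}
is a filtered quasi-isomorphism.
In particular, $\Fil^n\cC$ is acyclic for large $n$.
\end{Step}

\begin{Step}[The filtration]\label{step:Hodge}
We show that, for any invertible sheaf $\cL$ and any $n$,
\begin{equation}\label{eq:Hodge}
H^{n-m}(Y,\wedge^mE\otimes\cL^{-p})=0\text{ for all }m\quad\Longrightarrow\quad\bH^n(Y,\cC\otimes\cL^{-1})=0.
\end{equation}
By \eqref{eq:B} and flatness, $\gr\cB$ is the subalgebra of $\gr\cD=\Gamma^\bullet(I/I^2)$ generated by $\Gamma^\bullet M$ and $I/I^2$.
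Hence, globally,
\[
\gr\cC=\bigl(\Gamma^\bullet M\otimes_kk[t]/(t^p)\bigr)\otimes_{\cO_Y}\Omega^\bullet_Z|_Y.
\]
The differential is the Koszul differential of $\dd:I/I^2\to\Omega^1_Z|_Y$, which is linear for the usual $\cO_Y$-module structure.
Filter each $\gr^a\cC$ by degree in $t$.
The subquotients are finite direct sums of complexes \eqref{eq:Koszul}.
The $\cO_Y$-module structure inherited from $\cC$ is the usual one composed with $F$.
So, by Step \ref{step:local}, $\cC$ is a finite iterated extension of objects $F_*(\wedge^mE)[-m]$ in the derived category of $\cO_Y$-modules.
Now \eqref{eq:Hodge} follows from the projection formula.
\end{Step}

\begin{Step}[The splitting]\label{step:split}
We show that, for any invertible sheaf $\cL$ and any $n<p$,
\begin{equation}\label{eq:split}
\bH^n(Y,\cC\otimes\cL^{-1})\cong\bigoplus_mH^{n-m}(Y,\wedge^mE\otimes\cL^{-1}).
\end{equation}
We use the notation of \S\ref{subsec:Frob}.
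Let $\tilde I$ be the ideal of $\tilde Y\times0$ in $\tilde Z$.
By flatness, $I=\tilde I/p\tilde I$.
For $h\in I$ with a lift $\tilde h\in\tilde I$, put
\[
\psi(h)=\Delta(\tilde h)-h^{[p]}\in\cD.
\]
Recall that $p$th powers of elements of $I$ vanish in $\cD$.
So \eqref{eq:Delta} and the addition formula for divided powers show that $\psi$ is independent of the lift and $p$-linear.
In particular it kills $I^2$, and it restricts to an $\cO_Y$-linear map $M\to\cC^0$.
Similarly, $\zeta$ gives an $\cO_Y$-linear map $\Omega^1_Z|_Y\to\cC^1$ with closed values.
By \eqref{eq:zeta},
\[
\dd\psi(h)=\dd\Delta(\tilde h)+h^{p-1}\dd h=\zeta(\dd h).
\]
Taking products of $\psi$ and $\zeta$, we obtain $\cO_Y$-linear maps of complexes
\[
K_m=\bigl[\Sym^mM\to\Sym^{m-1}M\otimes\Omega^1_Z|_Y\to\dots\to\Omega^m_Z|_Y\bigr]\longrightarrow\cC.
\]
For $m<p$, the complex $K_m$ is isomorphic to \eqref{eq:Koszul}, so $K_m\simeq\wedge^mE[-m]$.

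Locally, compose $K_m\to\cC$ with \eqref{eq:local}.
By \eqref{eq:zeta}, the induced map on $\mathcal H^m$ sends $\dd a_1\wedge\dots\wedge\dd a_m$ to the class of $a_1^{p-1}\dd a_1\wedge\dots\wedge a_m^{p-1}\dd a_m$.
The terms and the cohomology sheaves of $F_*\Omega^\bullet_U$ are locally free, so its cohomology commutes with restriction to $Y$.
Our map is thus the restriction to $Y$ of the inverse Cartier isomorphism of $U$.
Hence the cone of $\bigoplus_{m<p}K_m\to\cC$ has cohomology sheaves only in degrees at least $p$, and \eqref{eq:split} follows.
\end{Step}

\begin{Step}[Conclusion]
We finish with Raynaud's descending induction, as in \cite{DI}.
Fix $n<\min\{d,p\}$ and an ample $\cL$, and consider the statement that $H^{n-m}(Y,\wedge^mE\otimes\cL^{-p^a})=0$ for all $m$.
It holds for large $a$ by Serre duality and Serre vanishing, since $Y$ is Cohen--Macaulay of pure dimension $d$.
By \eqref{eq:Hodge} and \eqref{eq:split}, the statement for $a+1$ implies the statement for $a$.
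The case $a=m=0$ is Theorem \ref{thm:DI}.\qed
\end{Step}

\begin{Rem}
Smoothability cannot be omitted.
The double line $Y$ with $\cO_Y=\cO_{\bP^1}\oplus\cO_{\bP^1}(1)$, the second summand having square zero, is lci and is defined over $\bZ$.
It has $H^0(Y,\cO_Y(-1))\neq0$ in every characteristic.
\end{Rem}

\section{Effective lifting}
In this section we assume $p>0$.
We first bound the primes at which a solution of a system of integer equations can fail to lift to $W_2$.
We then describe an admissible scheme and its points by such a system.

\subsection{Solutions of polynomial equations}
The \emph{norm} of an integer polynomial is the sum of the absolute values of its coefficients.
It is submultiplicative.
Let $D,H\geq1$ be integers.
Bounds like the next one are familiar from the arithmetic Nullstellensatz, cf. \cite{KPS}; we give a direct proof by the pigeonhole principle.

\begin{Lem}\label{lem:vertical}
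Let $\fa\subseteq\bZ[x_1,\ldots,x_n]$ be generated by polynomials of degree at most $D$ and norm at most $H$.
If a minimal prime $\fp$ of $\fa$ contains $p$, then $p\leq H^{(n+1)D^n}$.
\end{Lem}
\begin{proof}
Let $O=\bZ[x]_\fp$ and $h=\dim O$.
As $\fa O$ is primary to the maximal ideal, the $\kappa(\fp)$-algebra $\bigoplus_i\fa^iO/\fp\fa^iO$ has dimension $h$.
So $h$ of the given generators, say $q_1,\ldots,q_h$, have algebraically independent images in it.
The field $\kappa(\fp)$ has transcendence degree $n+1-h$ over $\bF_p$.
Choose a transcendence basis $q_{h+1},\ldots,q_{n+1}$ among the variables $x_i$.

Suppose that $0\neq\Phi\in\bZ[T_1,\ldots,T_{n+1}]$ and $\Phi(q)=0$.
Let $\Phi_i\neq0$ be the part of $\Phi$ of lowest degree $i$ in $T_1,\ldots,T_h$.
Then $\Phi_i(q)\in\fa^{i+1}\subseteq\fp\fa^i$.
By the two independence properties, all coefficients of $\Phi_i$ are divisible by $p$.

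Consequently, $\Phi\mapsto\Phi(q)$ is injective on the polynomials of degree at most $m$ with coefficients in $\{0,\ldots,p-1\}$.
Their images have degree at most $Dm$ and norm at most $p\binom{m+n+1}{n+1}H^m$.
Counting gives
\[
\binom{m+n+1}{n+1}\log p\leq\binom{Dm+n}{n}\bigl(m\log H+O(\log m)\bigr).
\]
Divide by $m^{n+1}$ and let $m\to\infty$.
\end{proof}

\begin{Lem}\label{lem:solutions}
Consider a set of polynomials $f_i\in\bZ[x_1,\ldots,x_n]$ of degree at most $D$ and norm at most $H$.
If
\[
p>\bigl((n+1)DH\bigr)^{(2n+2)D^{2n+1}},
\]
then every common zero $z\in k^n$ lifts to a common zero in $W_2^n$.
\end{Lem}
\begin{proof}
Lift $z$ to $\tilde z\in W(k)^n$.
The point $\tilde z+pw$ is a common zero modulo $p^2$ exactly when $w\in k^n$ solves the linear equations $f_i(\tilde z)/p+\nabla f_i(z)\cdot w=0$.
Suppose these are inconsistent.
Then some $n+1$ of them are, repetitions being allowed; say those with $0\leq i\leq n$.
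So there is $\lambda\in k^{n+1}$ with
\[
\sum_i\lambda_i\nabla f_i(z)=0,\qquad\sum_i\lambda_if_i(\tilde z)/p\neq0\quad\text{in }k.
\]
Let $G=\sum_{i=0}^ny_if_i\in\bZ[x,y]$, and let $\fa$ be the ideal of its $2n+1$ partial derivatives.
These have degree at most $D$ and norm at most $(n+1)DH$, they vanish at $(z,\lambda)$, and $G\in\fa$.

Let $(O,\fM)$ be the local ring of $W(k)[x,y]$ at $(z,\lambda)$.
For a lift $\tilde\lambda$ of $\lambda$, the value $G(\tilde z,\tilde\lambda)$ is not divisible by $p^2$.
So $G\notin\fM^2$, and $O/GO$ is regular.
A regular point of a hypersurface in characteristic zero is smooth, so every prime of $O$ containing $\fa$ contains $p$.
By flatness, a minimal prime of $\fa O$ contracts to a minimal prime of $\fa$.
This contradicts Lemma \ref{lem:vertical}.
\end{proof}

\subsection{Lifting a scheme with all of its points}
\begin{Thm}\label{thm:lift}
Let $Y\subseteq\bP^r_k$ be admissible of pure dimension $d\geq1$ and degree $\delta$.
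Put $B=\binom{d+2\delta^2}{d}$, and assume $\log_2\log_2p>B^7$.
Then $Y$ has a flat lift $\tilde Y$ to $W_2$ such that $\tilde Y(W_2)\to Y(k)$ is surjective.
Moreover, $Y$ is first-order smoothable.
\end{Thm}
\begin{proof}
Let $\rho$, $\cG$ and $e$ be as in Lemma \ref{lem:bounded}.
Put $S=k[x_0,\ldots,x_d]$ and $A=\bigoplus_{n\in\bZ}H^0(Y,\cO_Y(n))$.
For $\alpha=0,\ldots,d$, choose general sections $b^\alpha_1,\ldots,b^\alpha_\delta$ in $H^0(\cG)=A_\delta$, with determinant $u_\alpha\in S_e$.
As $\cG$ is globally generated, $u_0,\ldots,u_d$ have no common zero in $\bP^d$.
Cramer's rule gives forms $v,m,w\in S$, of degrees $e-\delta$, $e+\delta$ and $e$, such that
\begin{equation}\label{eq:table}
u_\alpha\cdot1=\sum_lv^\alpha_lb^\alpha_l,\qquad
u_\alpha b^\alpha_ib^\alpha_j=\sum_lm^\alpha_{ijl}b^\alpha_l,\qquad
u_\alpha b^\beta_i=\sum_lw^{\alpha\beta}_{il}b^\alpha_l.
\end{equation}
With $\mathbf 1_{il}$ the Kronecker symbol, they satisfy
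\begin{equation}\label{eq:identities}
\begin{gathered}
m^\alpha_{ijl}=m^\alpha_{jil},\qquad
\sum_am^\alpha_{ija}m^\alpha_{ahl}=\sum_am^\alpha_{jha}m^\alpha_{ial},\qquad
\sum_av^\alpha_am^\alpha_{ail}=u_\alpha^2\mathbf 1_{il},\\
w^{\alpha\alpha}_{il}=u_\alpha\mathbf 1_{il},\qquad
\sum_aw^{\beta\gamma}_{ia}w^{\alpha\beta}_{al}=u_\beta w^{\alpha\gamma}_{il},\\
u_\alpha^2\sum_am^\beta_{ija}w^{\alpha\beta}_{al}=u_\beta\sum_{a,h}w^{\alpha\beta}_{ia}w^{\alpha\beta}_{jh}m^\alpha_{ahl}.
\end{gathered}
\end{equation}
Let $z\in k^N$ be the vector of all coefficients of the forms $u,v,m,w$.
Comparing coefficients of monomials in $x$, we view \eqref{eq:identities} as a system of integer equations in $N$ unknowns, solved by $z$.

Suppose that $\tilde z\in W_2^N$ is a solution lifting $z$, with corresponding forms $\tilde u,\tilde v,\tilde m,\tilde w$.
The first row of \eqref{eq:identities} says that \eqref{eq:table} makes the free $W_2[x][1/\tilde u_\alpha]$-module on the $b^\alpha_l$ a commutative graded algebra.
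The other rows say that these algebras glue.
Their parts of degree zero define a finite locally free scheme $\tilde Y\to\bP^d_{W_2}$ lifting $\rho$.

Each $y\in Y(k)$ is the image of a $k$-point of some $\Spec A[1/u_\alpha]$.
Fix one.
It is a pair $(x,\xi)\in k^{d+1}\times k^\delta$ with $u_\alpha(x)\neq0$ and
\begin{equation}\label{eq:point}
u_\alpha(x)=\sum_lv^\alpha_l(x)\xi_l,\qquad u_\alpha(x)\xi_i\xi_j=\sum_lm^\alpha_{ijl}(x)\xi_l.
\end{equation}
Let $T_y$ be the set of lifts $\tilde z$ that solve \eqref{eq:identities} and for which some lift of $(x,\xi)$ solves \eqref{eq:point}.
For $\tilde z\in T_y$, the point $y$ lifts to $\tilde Y(W_2)$.
So we must show $\bigcap_yT_y\neq\emptyset$.

The lifts of $z$ form an affine space of dimension $N$ over $k$.
All the equations are affine-linear in the choice of lifts, so each $T_y$ is an affine subspace, possibly empty.
If $\bigcap_yT_y$ were empty, then for dimension reasons some $N+1$ of the $T_y$ would have empty intersection.
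It therefore suffices to apply Lemma \ref{lem:solutions} to the system \eqref{eq:identities} together with $N+1$ copies of \eqref{eq:point}.

We estimate its size.
We have $B\geq2d\delta^2+1\geq3$.
Each of the forms has degree at most $2\delta^2$, hence at most $B$ coefficients.
The number of forms is
\[
(d+1)(1+\delta+\delta^3)+(d+1)^2\delta^2\leq2B+2B^2\leq B^3,
\]
so $N\leq B^4$.
Each point adds $d+1+\delta\leq B$ unknowns, so there are at most $n=2B^5$ unknowns in all.
The equations have degree at most $2\delta^2+2\leq D:=B+1$.
Each identity in \eqref{eq:identities} and \eqref{eq:point} has at most $2\delta^2\leq B$ summands, each involving at most four forms, so the norms are at most $H=B^5$.
Using $\log_2(B+1)\leq2B/3$, we get
\[
(2n+1)\log_2D+\log_2(2n+2)+\log_2\log_2\bigl((n+1)DH\bigr)\leq3B^6\leq B^7.
\]
So Lemma \ref{lem:solutions} applies, and $\tilde Y$ exists.

Finally, $o(\tilde Y,y)=0$ for all $y$.
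For any deformation $\cY$ over $W_2$, the difference of $\cY$ and $\tilde Y$ is thus a deformation over $k[\epsilon]$ with class $o(\cY,y)$ at every $y$ (Discussion \ref{discu:o}).
As $Y$ is admissible, it is first-order smoothable.
\end{proof}

\section{Vanishing theorems}
Theorems \ref{thm:DI} and \ref{thm:lift} already give a bound in terms of $d$ and $\delta$.
We first treat the case where $d$ is large compared with $\delta$, and then assemble the results.

\subsection{Large dimension}\label{subsec:large}
The principle that small degree and large dimension force a complete intersection goes back to Barth and Van de Ven \cite{BV}.
We use the following quantitative form of it for vector bundles.

\begin{Thm}[{\cite{CT}}]\label{thm:CT}
Let $\cG_0$ be a vector bundle on $\bP^n_k$, $n\geq2$, that extends to a vector bundle on $\bP^{n+m}_k$.
If $m>\sum_{i>0}\dim\Ext^1(\cG_0,\cG_0(-i))$, then $\cG_0$ is a direct sum of invertible sheaves.
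\end{Thm}

\begin{Thm}\label{thm:large}
Let $p>0$, and let $Y\subseteq\bP^r_k$ be connected and admissible, of degree $\delta$ and pure dimension $d\geq(2\delta)^{12}$.
Then $H^j(Y,\cO_Y(n))=0$ for all $n$ and $0<j<d$, and every invertible sheaf on $Y$ is isomorphic to some $\cO_Y(n)$.
\end{Thm}
\begin{proof}
Let $\rho$, $\cG$ and $e$ be as in Lemma \ref{lem:bounded}.
Let $\cG_0$ be the restriction of $\cG$ to a plane, and put $\cE=\cG_0\otimes\cG_0^\vee$.
The bundle $\cF=\cE(e)=\cG_0\otimes\wedge^{\delta-1}\cG_0$ is globally generated, of rank $\delta^2$ and first Chern class $f=\delta^2e\leq2\delta^4$.
General sections give an exact sequence
\[
0\to\cO_{\bP^2}^{\delta^2}\to\cF\to\cQ\to0,
\]
where $\cQ$ is a globally generated sheaf on the plane curve of degree $f$ defined by their determinant.
So $H^1(\cQ(m))=0$ for $m\geq f-2$.
The restriction of $\cQ$ to a general line has length $f$, so $h^1(\cQ(m-1))\leq h^1(\cQ(m))+f$.
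Hence
\[
h^1(\cF(m))\leq h^1(\cQ(m))\leq f\max\{0,f-2-m\}.
\]
As $\cE$ is self-dual, Serre duality gives $h^1(\cE(-i))=h^1(\cF(i-3-e))$.
Therefore
\[
\sum_{i>0}h^1(\cE(-i))\leq f\binom{f+e+1}{2}\leq3f^3\leq24\delta^{12}<d-2.
\]
By Theorem \ref{thm:CT}, $\cG_0$ splits.
A vector bundle on $\bP^d$ that splits on a plane is split \cite{Hor}.
So $\cG$ splits, which gives the first assertion.

The ring $A=\bigoplus_{n\in\bZ}H^0(Y,\cO_Y(n))$ is now a graded free module of rank $\delta$ over $S=k[x_0,\ldots,x_d]$.
Its homogeneous elements of negative degree are nilpotent, and $A_0$ is local because $Y$ is connected.
So a unique prime $\fM$ of $A$ lies over the origin.
In a homogeneous basis, the multiplication of $A$ is given by $\delta^3$ forms.
As $d\geq\delta^3$, those of positive degree have a common zero $a\in k^{d+1}\setminus0$.
The fibers of $S\to A$ at $a$ and at $0$ then have the same multiplication table.
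The former is a fiber of the flat map $\rho$, so it is lci.
As $x_0,\ldots,x_d$ is a regular sequence in $A$, we conclude that $A_\fM$ is a complete intersection.

By Grothendieck's theorem \cite[Exp.~XI, Th.~3.13]{SGA2}, a complete intersection local ring of dimension at least $4$ has no nontrivial invertible sheaves on its punctured spectrum.
For an invertible sheaf $\cL$ on $Y$, the finite graded $A$-module $L=\bigoplus_nH^0(Y,\cL(n))$ is the module of sections of an invertible sheaf on $\Spec A\setminus\{\fM\}$.
So $L_\fM\cong A_\fM$.
By the graded Nakayama lemma, $L$ is generated by one homogeneous element, and $\cL\cong\cO_Y(n)$ for some $n$.
\end{proof}

\subsection{Proof of the main result}
\begin{Thm}\label{thm:fiber}
Let $Y\subseteq\bP^r_k$ be admissible of pure dimension $d$ and degree $\delta$.
If $p=0$ or $p>C(d,\delta)$, then $H^j(Y,\cL^{-1})=0$ for all ample $\cL$ and all $j<d$.
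\end{Thm}
\begin{proof}
We may assume $d\geq1$.
Suppose first that $p>0$ and $d<(2\delta)^{12}$.
The number $B$ of Theorem \ref{thm:lift} satisfies
\[
B\leq(2\delta^2+1)^d\leq(2\delta)^{2d},\qquad B\leq(d+1)^{2\delta^2}\leq(2\delta)^{24\delta^2}.
\]
So $\log_2\log_2p>B^7$, and in particular $p>d$.
By Theorem \ref{thm:lift}, $Y$ lifts to $W_2$ and is first-order smoothable.
Theorem \ref{thm:DI} gives the vanishing.

Next suppose that $p>0$ and $d\geq(2\delta)^{12}$.
The function $C$ is nondecreasing in both variables, so we may assume $Y$ is connected.
By Theorem \ref{thm:large}, it remains to show $H^0(Y,\cO_Y(-n))=0$ for all $n>0$.
By Lemma \ref{lem:Bertini} and the first case, this holds for a general linear section of dimension one.
If it holds for a general hyperplane section of a Cohen--Macaulay scheme $Y'$ of positive pure dimension, then $H^0(\cO_{Y'}(-n))\cong H^0(\cO_{Y'}(-n-1))$ for all $n>0$.
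These groups vanish for large $n$, so it holds for $Y'$.
By induction it holds for $Y$.

Finally, let $p=0$.
Choose $\sigma_1,\ldots,\sigma_c\in H^0(Y,\cN)$ with $T_{\bP^r}|_Y\oplus\cO_Y^c\to\cN$ surjective.
Spread out $Y$, $\cL$ and this surjection to a flat lci family with a relatively ample invertible sheaf, over a smooth $\bZ[1/d!]$-subalgebra of $k$.
A geometric fiber over a closed point is first-order smoothable, and it lifts to $W_2$ because the base is smooth.
Theorem \ref{thm:DI} and semicontinuity finish the proof.
\end{proof}

\begin{Thm}\label{thm:main}
Let $(R,\fm_R)$ be a local ring, and let $k$ be an algebraic closure of $R/\fm_R$, of characteristic $p\geq0$.
Let $X\subseteq\bP^r_R$ be a closed subscheme, flat and of finite presentation over $R$, of relative dimension $d$ and degree $\delta$, with $\Reg(X)=X$.
Assume one of the following.
\begin{enumerate}
\item[$(i)$] $p=0$ or $p>C(d,\delta)$.
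\item[$(ii)$] $p>0$, $p\geq d$, $p\in\fm_R^2$, and $X_k$ has a flat lift to $W_2$.
\end{enumerate}
Then $\omega_X$ is invertible.
For every ample invertible sheaf $\cL$ on $X$, we have $H^j(X,\omega_X\otimes\cL)=0$ for $j>0$, and $H^0(X,\omega_X\otimes\cL)$ is a finite free $R$-module whose formation commutes with base change.
\end{Thm}
\begin{proof}
By Theorem \ref{thm:admissible}, $Y=X_k$ is admissible, and in case $(ii)$ it is first-order smoothable.
Apply Theorem \ref{thm:fiber} in case $(i)$ and Theorem \ref{thm:DI} in case $(ii)$.
With Serre duality, they give $H^j(Y,\omega_Y\otimes\cL|_Y)=0$ for $j>0$.

The closed points of $X$ lie in its closed fiber, which is lci.
By flatness, $X$ is therefore locally cut out in $\bP^r_R$ by a regular sequence of length $r-d$, cf. \cite[Tag 0470]{stacks}.
So $\omega_X=(\det\cN_{X/\bP^r})(-r-1)$ is invertible and restricts to $\omega_Y$.
The complex $R\Gamma(X,\omega_X\otimes\cL)$ is perfect and commutes with base change \cite[Tag 0B91]{stacks}.
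Its derived tensor product with $k$ is concentrated in degree zero.
As $R$ is local, the complex is a finite free module placed in degree zero.
\end{proof}

\end{document}
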